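\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage{eucal}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Alg}{\mathtt{Alg}}
\newcommand{\Ass}{\mathtt{Ass}}
\newcommand{\Cat}{\mathtt{Cat}}
\newcommand{\CAT}{\mathtt{CAT}}
\newcommand{\Enr}{\mathtt{Enr}}
\newcommand{\Lax}{\mathtt{Lax}}
\newcommand{\LM}{\mathtt{LM}}
\newcommand{\LMod}{\mathtt{LMod}}
\newcommand{\Op}{\mathtt{Op}}
\newcommand{\PCat}{\mathtt{PCat}}
\newcommand{\Pre}{\mathtt{Pre}}
\newcommand{\Quiv}{\mathtt{Quiv}}
\newcommand{\Tw}{\mathtt{Tw}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Lin}{\operatorname{Lin}}
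\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}

\title[Universality of enriched presheaves]
{A short proof of the universality of enriched presheaves
and of Day convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be an $\infty$-category enriched over a monoidal
$\infty$-category $\cM$ with colimits. A theorem of Hinich says that the
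Yoneda embedding $Y:\cA\to P_\cM(\cA)$ is the universal $\cM$-functor to
a left $\cM$-module with colimits. We give a short proof, with no
presentability assumptions, by comparing two objects that corepresent
evaluation at an object of $\cA$. The same argument in several variables
gives the monoidal and the lax monoidal forms of the theorem, for an
arbitrary operad.
\end{abstract}
\maketitle

\section{Introduction}

Categories and operads below are $\infty$-categories and
$\infty$-operads, as in \cite{L.HA}. Colimits are small. The category of
objects of an enriched category is small; other categories may be large.

\subsection{}
Let $\Cat^L$ be the category whose objects have colimits and whose
arrows preserve them. Fix $\cM\in\Alg_\Ass(\Cat^L)$ and write
$\LMod_\cM$ for $\LMod_\cM(\Cat^L)$. To an $\cM$-enriched category $\cA$
Hinich~\cite{H.EY} assigns the category of enriched presheaves
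$P_\cM(\cA)\in\LMod_\cM$ and the Yoneda embedding $Y:\cA\to P_\cM(\cA)$.
The main result of his paper \cite{H.C}, Theorem 6.4.4, is that for every
$\cB\in\LMod_\cM$ composition with $Y$ is an equivalence
\begin{equation}
\label{eq:Y*}
Y^*:\Fun_{\LMod_\cM}(P_\cM(\cA),\cB)\to\Fun_\cM(\cA,\cB).
\end{equation}
We prove this theorem in the same generality and with the same
definitions.

\subsection{}
Choose objects $x$ of $\cA$ and $b$ of $\cB$. Each side of
(\ref{eq:Y*}) contains an object freely generated by $b$ placed at $x$.
These two objects are
$$
W\mapsto W(x)\otimes b\qquad\text{and}\qquad y\mapsto\cA(x,y)\otimes b.
$$
Since $Y(y)(x)=\cA(x,y)$, the functor $Y^*$ sends the first to the
second. The theorem follows by passing to colimits.

Being freely generated is a property that can be tested in the homotopy
category of $\cB$. For this reason we never construct an inverse to
$Y^*$, and the only equations we have to check are the two unit laws of
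$\cA$.

\subsection{}
Let $\cO$ be an operad. When $\cM$, $\cA$ and $\cB$ are $\cO$-monoidal,
(\ref{eq:Y*}) has analogs for $\cO$-monoidal and for lax $\cO$-monoidal
functors, \cite{H.C}, Theorem 8.5.3. Our argument applies equally well to
functors of several presheaves. This gives both analogs, together with
the existence and uniqueness of the $\cO$-monoidal structure on the pair
$(P_\cM(\cA),Y)$.

\subsection{}
For ordinary categories these results are in \cite{K}, \cite{IK} and
\cite{H.Y}. For $\infty$-categories, the case where $\cA$ has one object
is Lurie's theorem \cite{L.HA}, 4.8.4.1.

The proof in \cite{H.C} passes to Lurie's model of enriched categories.
It identifies the objects of the source of (\ref{eq:Y*}) with operadic
left Kan extensions, by means of an operadic resolution of presheaves and
a cofinality argument, and it builds the inverse of $Y^*$ from relative
tensor products. The monoidal form then requires a study of the
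functoriality of this inverse. Heine~\cite{He1} obtains the universality
of $Y$ within his comparison of the models of enrichment.

Closest to our argument are Lurie's treatment of the one-object case and
its extension by Berman~\cite{Be}. Berman assumes that $\cM$ and $\cB$
are presentable and that the objects of $\cA$ form a set. He gives his
own constructions of the action on presheaves and of $Y$, and uses the
Barr--Beck theorem. The idea of working with the free presheaves
$m\otimes Y(x)$, one $x$ at a time, is already there. Reutter and
Zetto~\cite{RZ}, also in the presentable setting, regard $\cA$ as a monad
in $\cM$-modules, by \cite{H.EY}, 4.5.3, and $P_\cM(\cA)$ as its
Eilenberg--Moore object. In this language universality is the coincidence
of Eilenberg--Moore and Kleisli objects; see also \cite{Z}. Monoidality
of the presheaf construction is proven in \cite{He2} and \cite{RZ}.

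Our two lemmas have known relatives as well. Lemma~\ref{lem:free} is a
form of the enriched Yoneda lemma, compare \cite{H.EY}, 6.2.6--6.2.7 and
the criterion for free modules in \cite{H.C}, 3.3. The adjunction behind
Lemma~\ref{lem:linear} expresses that representable presheaves are
atomic, see Ben-Moshe~\cite{BM}.

What we add is that these two elementary lemmas suffice, in full
generality and in the monoidal setting too. We use no comparison of
models, operadic Kan extensions, relative tensor products of categories,
monadicity theorem or adjoint functor theorem. Neither the one-object
case nor the description of quivers as endofunctors is assumed. From
\cite{H.C} we take only the definitions and constructions that enter the
statements.

\subsection{}
Section~\ref{sec:digest} collects the definitions and the standard facts
we use. The proof that (\ref{eq:Y*}) is an equivalence is
Section~\ref{sec:univ}. Section~\ref{sec:mult} treats the monoidal case.

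\section{Enriched functors and linear functors: digest}
\label{sec:digest}

This section contains nothing new. We write $\Ass$ and $\LM$ for the
operads of associative algebras and of left modules. If a monoidal
category $\cM$ acts on the left on $\cB$, the corresponding $\LM$-operad
is denoted $(\cM,\cB)$. Canonical equivalences are written as equalities.

\subsection{Modules and ends}

\subsubsection{}
\label{sss:modules}
Let $(\cQ,\cC)\in\Alg_\LM(\Cat^L)$ and let $A$ be an algebra in $\cQ$.
\begin{itemize}
\item[1.] The category $\LMod_A(\cC)$ has colimits. The forgetful functor
to $\cC$ preserves them and is conservative, \cite{L.HA}, 4.2.3.5 and
4.2.3.2.
\item[2.] The forgetful functor has a left adjoint $c\mapsto A\otimes c$.
The module map adjoint to $c\to N$ is $A\otimes c\to A\otimes N\to N$,
\cite{L.HA}, 4.2.4.
\item[3.] A module is the colimit of its bar resolution, which consists
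of free modules, \cite{L.HA}, 4.7.2.7.
\item[4.] The functor $\Alg_\LM(\cQ,\cC)\to\Alg_\Ass(\cQ)$ is a cartesian
fibration. An arrow is cartesian if and only if its image in $\cC$ is an
equivalence, \cite{L.HA}, 4.2.3.2.
\end{itemize}

\subsubsection{}
Let $\Tw(X)\to X^\op\times X$ be the left fibration of twisted arrows of
a small category $X$. For functors $\phi,\psi:X\to\cC$ there is a natural
equivalence, \cite{GHN}, 5.1,
\begin{equation}
\label{eq:end}
\Map(\phi,\psi)=\lim_{(z\to z')\in\Tw(X)}\Map_\cC(\phi(z),\psi(z')).
\end{equation}

\subsection{$\cM$-functors and presheaves}

\subsubsection{}
In \cite{H.EY}, 3.2, a small category $X$ is assigned an $\LM$-operad
$\LM_X$ with planar component $\Ass_X$. The assignment preserves
products. An {\sl $\cM$-enriched precategory} $\cA$ with category of
objects $X$ is a map of planar operads $\Ass_X\to\cM$. It has an
underlying functor $\cA:X^\op\times X\to\cM$, compositions and units
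$$
\cA(y,z)\otimes\cA(x,y)\to\cA(x,z),\qquad u_x:\one\to\cA(x,x).
$$
Enriched categories are the precategories satisfying a completeness
condition, which we will not need.

An {\sl $\cM$-functor} $f:\cA\to\cB$ is a map of $\LM$-operads
$\LM_X\to(\cM,\cB)$ extending $\cA$. These extensions form the category
$\Fun_\cM(\cA,\cB)$. An $\cM$-functor has an underlying functor
$f:X\to\cB$ and {\sl action maps} $\cA(x,y)\otimes f(x)\to f(y)$. These
definitions make sense for any monoidal category $\cM$ acting on any
category $\cB$.

\subsubsection{}
Let $(\cM,\cB)\in\Alg_\LM(\Cat^L)$. By \cite{H.EY}, 4.2--4.4, the internal
mapping operad from $\LM_X$ to $(\cM,\cB)$ is an object
$(\Quiv_X(\cM),\Fun(X,\cB))$ of $\Alg_\LM(\Cat^L)$, with the action
\begin{equation}
\label{eq:coend}
(\cA\otimes\phi)(y)=\colim_{(z\to z')\in\Tw(X)^\op}
\cA(z',y)\otimes\phi(z).
\end{equation}
Thus $\cA$ is an algebra in $\Quiv_X(\cM)$ and
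$\Fun_\cM(\cA,\cB)=\LMod_\cA(\Fun(X,\cB))$, which is the form the
definition takes in \cite{H.EY}, 6.1.3. The action map
$\cA(x,y)\otimes f(x)\to f(y)$ is the component of
$(\cA\otimes f)(y)\to f(y)$ at the index $\id_x$. By \ref{sss:modules},
colimits and equivalences of $\cM$-functors are pointwise.

\subsubsection{}
\label{sss:presheaves}
We recall \cite{H.EY}, 6.2. The category of presheaves is
$P_\cM(\cA)=\Fun_{\cM^\rev}(\cA^\op,\cM)$. So a presheaf $W$ has action
maps $W(x)\otimes\cA(y,x)\to W(y)$. Left multiplication on the values
makes $P_\cM(\cA)$ an object of $\LMod_\cM$. The evaluations
$$
e_x:P_\cM(\cA)\to\cM,\qquad e_x(W)=W(x),
$$
are arrows in $\LMod_\cM$, and the action maps of $m\otimes W$ are those
of $W$ tensored with $m$.

The $\cM$-functor $Y:\cA\to P_\cM(\cA)$ is $\cA$ viewed as a bimodule
over itself. In particular $Y(y)(x)=\cA(x,y)$. The action maps of each
presheaf $Y(y)$, as well as the action maps of $Y$ evaluated at $x$, are
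the compositions in $\cA$. Section~\ref{sec:univ} uses nothing else about
$Y$.

\subsection{Linear functors}

In this subsection $\cM$ is any monoidal category, and $\CAT$ is the
category of large categories.

\subsubsection{}
Let $\cM$ act on $\cC$ and $\cB$. A {\sl linear functor} $\cC\to\cB$ is an
$\LM$-monoidal functor $(\cM,\cC)\to(\cM,\cB)$ extending $\id_\cM$. Linear
functors span a full subcategory $\Lin_\cM(\cC,\cB)$ in the category of
all operad maps extending $\id_\cM$. For $\cC,\cB\in\LMod_\cM$, the
category $\Fun_{\LMod_\cM}(\cC,\cB)$ is its full subcategory of colimit
preserving functors. The functor (\ref{eq:Y*}) is composition of operad
maps.

\subsubsection{}
\label{sss:tot}
A functor $K\to\Lin_\cM(\cC,\cB)$ is the same as an arrow
$\cC\times K\to\cB$ in $\LMod_\cM(\CAT)$. Hence $\Lin_\cM(-,\cB)$ turns
colimits into limits, and its value on a free module $\cM\times K$ is
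$\Fun(K,\cB)$. In particular, evaluation at $\one$ is an equivalence
\begin{equation}
\label{eq:unit}
\Lin_\cM(\cM,\cB)=\cB,
\end{equation}
with inverse $b\mapsto(-\otimes b)$, and the bar resolution of $\cC$
gives
\begin{equation}
\label{eq:tot}
\Lin_\cM(\cC,\cB)=\lim_{[n]\in\Delta}\Fun(\cM^n\times\cC,\cB).
\end{equation}
This formula is natural in $\cC$. Applying it to $\cC\times[1]$, one sees
that it also respects morphisms between linear functors.

The cosimplicial operators in (\ref{eq:tot}) are composed of
precompositions and of the action of $\cM$ on the values. Suppose that
$\cB$ has colimits and that each $m\otimes-$ preserves them. Then all
these operators preserve colimits. Therefore $\Lin_\cM(\cC,\cB)$ has
colimits, and its projection to $\Fun(\cC,\cB)$ preserves them. The
projection is conservative, since every $[n]$ receives a map from $[0]$.

\section{Universality}
\label{sec:univ}

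In this section $(\cM,\cB)\in\Alg_\LM(\Cat^L)$, $\cA$ is an
$\cM$-enriched precategory with category of objects $X$, and
$P=P_\cM(\cA)$. We describe the free objects on the two sides of
(\ref{eq:Y*}) and then compare them.

\subsection{Free $\cM$-functors}

For a space $S$ and $b\in\cB$ let $S\cdot b$ be the colimit of the
constant $S$-diagram with value $b$. Evaluation $\Fun(X,\cB)\to\cB$ at
$x$ has the left adjoint $x_!b=\Map_X(x,-)\cdot b$. So the free module
$F_{x,b}=\cA\otimes x_!b$ satisfies
\begin{equation}
\label{eq:F}
\Map(F_{x,b},f)=\Map_\cB(b,f(x)),\qquad f\in\Fun_\cM(\cA,\cB).
\end{equation}

\begin{lem}
\label{lem:free}
\begin{itemize}
\item[1.] The objects $F_{x,b}$ generate $\Fun_\cM(\cA,\cB)$ under
colimits.
\item[2.] The map $F_{x,b}\to f$ defined by $u:b\to f(x)$ is an
equivalence if for each $y\in X$ the composition
\begin{equation}
\label{eq:criterion}
\cA(x,y)\otimes b\xrightarrow{\id\otimes u}\cA(x,y)\otimes f(x)\to f(y)
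\end{equation}
is an equivalence.
\end{itemize}
\end{lem}
\begin{proof}
1. Formula (\ref{eq:end}) says that any $\phi:X\to\cB$ is the colimit
over $\Tw(X)^\op$ of the functors $z'_!\phi(z)$. Hence the free module
$\cA\otimes\phi$ is a colimit of the $F_{z',\phi(z)}$. Every module is a
colimit of free ones.

2. Fix $y$ and put $T(z)=\cA(z,y)\otimes b$. By (\ref{eq:coend}),
$$
F_{x,b}(y)=\colim_{z\to z'}\ \Map_X(x,z)\cdot T(z').
$$
The index $\id_x$ and the point $\id_x\in\Map_X(x,x)$ give an arrow
$\iota:T(x)\to F_{x,b}(y)$. For $c\in\cB$, formula (\ref{eq:end}) and the
usual Yoneda lemma yield
$$
\Map(F_{x,b}(y),c)=\Map\bigl(\Map_X(x,-),\Map(T(-),c)\bigr)=\Map(T(x),c),
$$
the composite being restriction along $\iota$. So $\iota$ is an
equivalence. The map $F_{x,b}\to f$ is
$\cA\otimes x_!b\to\cA\otimes f\to f$, so its value at $y$ composed with
$\iota$ is (\ref{eq:criterion}). It is therefore an equivalence at each
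$y$.
\end{proof}

\begin{crl}
\label{crl:yoneda}
For $m\in\cM$ and $W\in P$ the arrow
$m\otimes u_x:m\to e_x(m\otimes Y(x))$ induces an equivalence
$$
\Map_P(m\otimes Y(x),W)\to\Map_\cM(m,W(x)).
$$
The presheaves $m\otimes Y(x)$ generate $P$ under colimits.
\end{crl}
\begin{proof}
Apply the lemma to $\cM^\rev$-functors $\cA^\op\to\cM$, with
$f=m\otimes Y(x)$ and $u=m\otimes u_x$. The composition
(\ref{eq:criterion}) becomes
$$
m\otimes\cA(y,x)\to m\otimes\cA(x,x)\otimes\cA(y,x)\to m\otimes\cA(y,x),
$$
which is the identity by a unit law of $\cA$. So $m\otimes Y(x)=F_{x,m}$.
\end{proof}

\subsection{Free linear functors}

Let $E_{x,b}:P\to\cB$ be the composition of $e_x$ with
$-\otimes b:\cM\to\cB$, so that $E_{x,b}(W)=W(x)\otimes b$. This functor
is linear and preserves colimits. It comes with the arrow
$u_x\otimes b:b\to E_{x,b}(Y(x))$.

\begin{lem}
\label{lem:linear}
For any $\Phi\in\Lin_\cM(P,\cB)$ the map
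$$
\Map(E_{x,b},\Phi)\to\Map_\cB(b,\Phi(Y(x))),\qquad
t\mapsto t_{Y(x)}\circ(u_x\otimes b),
$$
is an equivalence.
\end{lem}
\begin{proof}
Consider the linear functors $e=e_x$, $l=-\otimes Y(x):\cM\to P$ and
$\Psi=-\otimes b:\cM\to\cB$. By (\ref{eq:unit}), $u_x$ defines an arrow
$\eta:\id\to el$ in $\Lin_\cM(\cM,\cM)$. Its components are
$m\otimes u_x$, so by \ref{crl:yoneda} it is the unit of an adjunction
$l\dashv e$ of the underlying functors.

The map in question is the composition
\begin{equation}
\label{eq:mate}
\Map(\Psi e,\Phi)\to\Map(\Psi el,\Phi l)
\xrightarrow{(\Psi\eta)^*}\Map(\Psi,\Phi l),
\end{equation}
followed by the equivalence (\ref{eq:unit}). By (\ref{eq:tot}), the map
(\ref{eq:mate}) is the limit over $[n]\in\Delta$ of the similar maps for
plain functors, formed with the adjunctions
$$
\id\times l:\cM^n\times\cM\rightleftarrows\cM^n\times P:\id\times e.
$$
Each of these maps is an equivalence, because precomposition with a right
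adjoint is left adjoint to precomposition with its left adjoint.
\end{proof}

\subsection{The functor $Y^*$ is an equivalence}

\begin{thm}
\label{thm:universal}
For any $\cM\in\Alg_\Ass(\Cat^L)$, any $\cM$-enriched precategory $\cA$
and any $\cB\in\LMod_\cM$ the functor
$$
Y^*:\Fun_{\LMod_\cM}(P_\cM(\cA),\cB)\to\Fun_\cM(\cA,\cB)
$$
is an equivalence.
\end{thm}
\begin{proof}
Denote the source by $\cL$ and the target by $\cH$. By \ref{sss:tot}, and
since colimits commute with each other, $\cL$ has pointwise colimits. So
does $\cH$, and therefore $Y^*$ preserves colimits.

The functor $Y^*$ is conservative. Indeed, if an arrow of $\cL$ is
invertible at all $Y(x)$, it is invertible at all $m\otimes Y(x)$ by
linearity, and then everywhere by \ref{crl:yoneda}.

Apply \ref{lem:free} to $f=Y^*E_{x,b}$ and $u=u_x\otimes b$. The
composition (\ref{eq:criterion}) is
$$
\cA(x,y)\otimes b\to\cA(x,y)\otimes\cA(x,x)\otimes b\to\cA(x,y)\otimes b,
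$$
which is the identity by the other unit law of $\cA$. Hence
$Y^*E_{x,b}=F_{x,b}$. Now for $\Phi\in\cL$ look at
$$
\Map_\cL(E_{x,b},\Phi)\to\Map_\cH(Y^*E_{x,b},Y^*\Phi)\to
\Map_\cB(b,\Phi(Y(x))).
$$
The second arrow is an equivalence by (\ref{eq:F}), and the composition
is one by \ref{lem:linear}. So the first arrow is an equivalence.

Let $\cL_0\subset\cL$ be the full subcategory of those $\Psi$ for which
$$
\Map_\cL(\Psi,\Phi)\to\Map_\cH(Y^*\Psi,Y^*\Phi)
$$
is an equivalence for all $\Phi\in\cL$. It contains the $E_{x,b}$ and is
closed under colimits. The restriction of $Y^*$ to $\cL_0$ is fully
faithful and preserves colimits. Its essential image is thus closed under
colimits and contains the $F_{x,b}$, so by \ref{lem:free} it is the whole
of $\cH$.

Finally, given $\Phi\in\cL$, choose $\Psi\in\cL_0$ and an equivalence
$Y^*\Psi\to Y^*\Phi$. It lifts to an arrow $\Psi\to\Phi$, which is an
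equivalence as $Y^*$ is conservative. So $\cL_0=\cL$.
\end{proof}

\begin{rem}
The weighted colimit functor is shown in \cite{H.C}, 6.3 to be left
inverse to $Y^*$. It is therefore the inverse of $Y^*$.
\end{rem}

\section{Multiplicative structures}
\label{sec:mult}

We now turn to the monoidal form of Theorem~\ref{thm:universal}. Both
kinds of lax monoidal functors will be presented as algebras in operads.
The spaces of operations in these operads are compared by the following
version of the theorem.

\subsection{Several variables}

\subsubsection{}
\label{sss:scalars}
Let $\mu:\cM\to\cN$ be a monoidal functor and let $\cN$ act on $\cB$.
Restriction of scalars gives the $\LM$-operad
$$
(\cM,\cB)=(\cM,[0])\times_{(\cN,[0])}(\cN,\cB).
$$
A map from an $\LM$-operad to $(\cM,[0])$ is just a map from its planar
component to $\cM$. So extending a planar map $a$ to a map into
$(\cM,\cB)$ is the same as extending $\mu a$ to a map into $(\cN,\cB)$.
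In particular, $\Fun_\cM(\cA,\cB)=\Fun_\cN(\mu\cA,\cB)$, compatibly with
the underlying functors and the action maps.

\subsubsection{}
Let $n\geq0$ and, for $i=1,\dots,n$, let $\cA_i$ be a precategory enriched
over $\cM_i\in\Alg_\Ass(\Cat^L)$, with Yoneda embedding
$Y_i:\cA_i\to P_i$. Put $\cM=\prod\cM_i$ and $P=\prod P_i$. Taking
products of operad maps, we get an $\cM$-enriched precategory
$\cA=\prod\cA_i$ and an $\cM$-functor $Y=\prod Y_i:\cA\to P$.

\begin{prp}
\label{prp:several}
Let $(\cN,\cB)\in\Alg_\LM(\Cat^L)$ and let $\mu:\prod\cM_i\to\cN$ be a
monoidal functor preserving colimits in each variable. Let
$\cL\subset\Lin_\cM(P,\cB)$ be spanned by the functors preserving
colimits in each variable. Then $Y^*:\cL\to\Fun_\cM(\cA,\cB)$ is an
equivalence.
\end{prp}
\begin{proof}
We check the ingredients of the proof of \ref{thm:universal}. By
\ref{sss:tot}, $\cL$ has pointwise colimits. By \ref{sss:scalars}, so does
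$\Fun_\cM(\cA,\cB)$, and Lemma~\ref{lem:free} holds for this category.

For $x=(x_i)$ put $e_x=\prod e_{x_i}$. The linear functor
$E_{x,b}=\mu(e_x(-))\otimes b$ belongs to $\cL$. The functor $e_x$ is
right adjoint to $-\otimes Y(x)$, with the unit given by $u_x=(u_{x_i})$,
since this is so in each factor. Hence the proof of
Lemma~\ref{lem:linear} applies.

An arrow of $\cL$ invertible at all $Y(x)$ is invertible at all
$(m_i\otimes Y_i(x_i))_i$ by linearity. Using \ref{crl:yoneda} in one
variable after another, we see that it is invertible everywhere. So $Y^*$
is conservative. The last three paragraphs of the proof of
\ref{thm:universal} now apply unchanged.
\end{proof}

\subsection{Lax monoidal functors}
\label{ss:lax}

Here we spell out the definitions of \cite{H.C}, 8.2 and 8.3. Fix an
operad $\cO$.

\subsubsection{}
\label{sss:lifts}
For a category $V$ with finite products, an $\cO$-algebra in $V$ is a map
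of operads $\cO\to V^\times$. Equivalently, it is a functor $\cO\to V$
satisfying the Segal condition, \cite{L.HA}, 2.4.2.5. Given such an
algebra $v$ and a product preserving functor $U\to V$, we get an
$\cO$-operad
$$
U_v=\cO\times_{V^\times}U^\times,
$$
whose sections are the lifts of $v$ to $\cO$-algebras in $U$. Its colors
over a color $o$ are the objects of $U$ over $v_o$. Its operations
$(w_1,\dots,w_n)\to w$ over $\alpha:(o_1,\dots,o_n)\to o$ are the arrows
$\prod w_i\to w$ over $\alpha_!:\prod v_{o_i}\to v_o$.

\subsubsection{}
Let $C,D:Z\to\Op_\LM$ be functors, with Grothendieck constructions
$\tilde C,\tilde D\to Z\times\LM$. Pullback along the cocartesian
fibration $\tilde C\to Z$ has a right adjoint, see \cite{L.HA}, B.3 and
\cite{H.EY}, 2.3. So there is a category $[C,D]$ over $Z$ for which a
functor $K\to[C,D]$ over $Z$ is a functor $K\times_Z\tilde C\to\tilde D$
over $Z\times\LM$ that is a map of operads over each object of $K$.

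An object of $[C,D]$ over $z$ is an operad map $F:C_z\to D_z$. A
cocartesian fibration over $[1]$ is a mapping cylinder, so an arrow
$F\to F'$ over $\gamma:z\to z'$ is a morphism of operad maps
\begin{equation}
\label{eq:laxsquare}
\gamma_!\circ F\to F'\circ\gamma_!.
\end{equation}
The universal property provides composition functors
$[C,D]\times_Z[D,E]\to[C,E]$, which paste the morphisms
(\ref{eq:laxsquare}). Assume that $Z$ has finite products and that $C,D,E$
preserve them. Then (\ref{eq:laxsquare}) shows that $[C,D]$ has finite
products, given by products of operad maps. They are preserved by
composition and by the projection to $Z$. The same holds for planar
operads, and for plain categories, in place of $\LM$-operads.

\subsubsection{}
Let $X$ vary over small categories, $\cM$ over $\Alg_\Ass(\CAT)$, and
$(\cM,\cB)$, $(\cM,\cC)$ over $\Alg_\LM(\CAT)$. We obtain three categories
with finite products.
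\begin{itemize}
\item $\Pre=[\Ass_X,\cM]$, formed over the category of pairs $(X,\cM)$.
Its objects are the enriched precategories $(\cM,\cA)$.
\item $\Enr=[\LM_X,(\cM,\cB)]$, formed over the category of triples
$(X,\cM,\cB)$. Its objects are the collections
$(\cM,\cA,\cB,f:\cA\to\cB)$.
\item $\Lax=[(\cM,\cC),(\cM,\cB)]\times_{[\cM,\cM]}Z$, where $Z$ is the
category of triples $(\cM,\cC,\cB)$, mapped to $[\cM,\cM]$ by $\id_\cM$.
Its objects are the collections $(\cM,\cC,\cB,\Phi)$, with $\Phi$ an
operad map extending $\id_\cM$.
\end{itemize}

From now on $\cM\in\Alg_{\cO\otimes\Ass}(\Cat^L)$. That is, $\cM$ is an
$\cO$-algebra in $\Alg_\Ass(\CAT)$ whose components $\cM_o$ lie in
$\Alg_\Ass(\Cat^L)$ and whose operations $\alpha_!$ preserve colimits in
each variable. An {\sl $\cO$-monoidal $\cM$-module} $\cB$ is an extension
$(\cM,\cB)\in\Alg_{\cO\otimes\LM}(\Cat^L)$, which is described in the
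same way. An {\sl $\cO$-monoidal $\cM$-enriched precategory} $\cA$ is a
lift of $\cM$ to an $\cO$-algebra in $\Pre$.

Fix such $\cA$ and two $\cO$-monoidal $\cM$-modules $\cC,\cB$. Applying
\ref{sss:lifts} to the functor on $\Enr$ that forgets $f$, and to the
algebra $(\cM,\cA,\cB)$, we get an $\cO$-operad $\fH(\cA,\cB)$. Similarly,
the functor on $\Lax$ that forgets $\Phi$ and the algebra $(\cM,\cC,\cB)$
give an $\cO$-operad. We denote by $\fL(\cC,\cB)$ its full suboperad on
the linear colimit preserving functors.

\subsubsection{}
Let $\alpha:(o_1,\dots,o_n)\to o$ be an operation of $\cO$. Write
$\cM_\alpha=\prod\cM_{o_i}$, and likewise $\cA_\alpha$, $\cC_\alpha$. Let
$\cM_\alpha$ act on $\cB_o$ through $\alpha_!$. For $f:\cA_o\to\cB_o$ let
$\alpha^*f$ be its restriction along the map of $\cM_o$-enriched
precategories $\alpha_!\cA_\alpha\to\cA_o$. By \ref{sss:modules}(4),
$\alpha^*$ commutes with postcomposition by linear functors.

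By (\ref{eq:laxsquare}), \ref{sss:scalars} and \ref{sss:modules}(4), the
operations $(f_i)\to f$ of $\fH(\cA,\cB)$ and $(\Phi_i)\to\Phi$ of
$\fL(\cC,\cB)$ over $\alpha$ are, respectively, the arrows
\begin{align}
\label{eq:opH}
\alpha_!\circ\textstyle\prod f_i&\to\alpha^*f
&&\text{in }\Fun_{\cM_\alpha}(\cA_\alpha,\cB_o),\\
\label{eq:opL}
\alpha_!\circ\textstyle\prod\Phi_i&\to\Phi\circ\alpha_!
&&\text{in }\Lin_{\cM_\alpha}(\cC_\alpha,\cB_o).
\end{align}

\begin{dfn}
The categories $\Fun^{\cO,\lax}_\cM(\cA,\cB)$ and
$\Fun^{\cO,\lax}_{\LMod_\cM}(\cC,\cB)$ of lax $\cO$-monoidal functors are
the categories of sections of the $\cO$-operads $\fH(\cA,\cB)$ and
$\fL(\cC,\cB)$. A section is {\sl $\cO$-monoidal} if all its structure
arrows (\ref{eq:opH}), respectively (\ref{eq:opL}), are equivalences. Such
sections span the full subcategories $\Fun^{\cO}_\cM(\cA,\cB)$ and
$\Fun^{\cO}_{\LMod_\cM}(\cC,\cB)$.
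\end{dfn}

\subsubsection{}
These are the notions of \cite{H.C}. The fibers of $\Pre$ at a monoidal
category and of $\Enr$ at an $\LM$-monoidal category are the categories
denoted there $\PCat$ and $\PCat^\LM$, and the products in $\Pre$ and
$\Enr$ are the external products from which their $\cO$-monoidal
structures are obtained. Thus $\fH(\cA,\cB)$ is the Day convolution operad
of \cite{H.C}, 8.3.

Lax $\cO$-monoidal maps of modules are defined in \cite{H.C}, 8.2 by means
of lax $\cR$-monoidal functors, with $\cR=\cO\otimes\LM$. For any operad
$\cR$ such a functor is an $\cR$-algebra in the version of $[C,D]$ for
plain categories: by (\ref{eq:laxsquare}), the Segal condition says that
inert arrows are preserved. An $\cO\otimes\LM$-algebra is an $\cO$-algebra
in $\LM$-algebras, which gives the description above.

\subsection{Universality in the monoidal setting}

Composition defines a map of $\cO$-operads
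$\fH(\cA,\cC)\times_\cO\fL(\cC,\cB)\to\fH(\cA,\cB)$. So a lax
$\cO$-monoidal $g:\cA\to\cC$ gives a map
$g^*:\fL(\cC,\cB)\to\fH(\cA,\cB)$, which acts on sections as composition
with $g$.

\begin{thm}
\label{thm:monoidal}
Let $\cM\in\Alg_{\cO\otimes\Ass}(\Cat^L)$ and let $\cA$ be an
$\cO$-monoidal $\cM$-enriched precategory.
\begin{itemize}
\item[1.] There exist an $\cO$-monoidal $\cM$-module $P$ and an
$\cO$-monoidal $\cM$-functor $Y:\cA\to P$ whose components are the Yoneda
embeddings $Y_o:\cA_o\to P_{\cM_o}(\cA_o)$. The space of such pairs
$(P,Y)$ is contractible.
\item[2.] For any $\cO$-monoidal $\cM$-module $\cB$, composition with $Y$
gives equivalences
\begin{align*}
\Fun^{\cO,\lax}_{\LMod_\cM}(P,\cB)&\to\Fun^{\cO,\lax}_\cM(\cA,\cB),\\
\Fun^{\cO}_{\LMod_\cM}(P,\cB)&\to\Fun^{\cO}_\cM(\cA,\cB).
\end{align*}
\end{itemize}
\end{thm}
\begin{proof}
Put $P_o=P_{\cM_o}(\cA_o)$ and $Y_\alpha=\prod Y_{o_i}$.

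1. Apply \ref{sss:lifts} to $\Enr\to\Pre$ and to the algebra $\cA$. A
color of $\Enr_\cA$ over $o$ is a pair $(\cC,g:\cA_o\to\cC)$. An operation
$(\cC_i,g_i)_i\to(\cC,g)$ over $\alpha$ consists of an
$\cM_\alpha$-linear functor $T:\prod\cC_i\to\cC$ and an arrow
$\theta:T\circ\prod g_i\to\alpha^*g$.

Let $\fP\subset\Enr_\cA$ have the colors equivalent to the $(P_o,Y_o)$,
and the operations for which $T$ preserves colimits in each variable and
$\theta$ is an equivalence. Both conditions are stable under composition,
so $\fP$ is a suboperad. Its sections are exactly the pairs $(P,Y)$ of the
statement. The space of operations $(P_{o_i},Y_{o_i})_i\to(P_o,Y_o)$ in
$\fP$ over $\alpha$ is the fiber at $\alpha^*Y_o$ of the equivalence
$Y_\alpha^*$ of Proposition~\ref{prp:several}, so it is contractible.
Hence $\fP\to\cO$ is an equivalence of operads, and its space of sections
is contractible.

2. We show that $Y^*:\fL(P,\cB)\to\fH(\cA,\cB)$ is an equivalence of
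$\cO$-operads. It is essentially surjective on colors by
Theorem~\ref{thm:universal}. It sends an operation
$t:\alpha_!\circ\prod\Phi_i\to\Phi\circ\alpha_!$ over $\alpha$ to the
composition
\begin{equation}
\label{eq:paste}
\alpha_!\circ\textstyle\prod(\Phi_i\circ Y_{o_i})
\xrightarrow{Y_\alpha^*(t)}\Phi\circ\alpha_!\circ Y_\alpha
\longrightarrow\Phi\circ\alpha^*Y_o=\alpha^*(\Phi\circ Y_o).
\end{equation}
The second arrow does not depend on $t$, and it is an equivalence since
$Y$ is $\cO$-monoidal. The source and the target of $t$ preserve colimits
in each variable. So, by Proposition~\ref{prp:several},
$t\mapsto Y_\alpha^*(t)$ is an equivalence of mapping spaces. Thus $Y^*$
is an equivalence on all spaces of operations. Passing to sections, we
get the claim for lax $\cO$-monoidal functors.

By the same proposition, $t$ is invertible if and only if (\ref{eq:paste})
is. Hence a section of $\fL(P,\cB)$ is $\cO$-monoidal if and only if its
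image is.
\end{proof}

\subsubsection{Day convolution}
It remains to see that the pair constructed in \cite{H.C}, 8.3--8.4 is the
one of Theorem~\ref{thm:monoidal}. There the presheaves carry the Day
convolution, so that, by (\ref{eq:opH}),
$$
\Map(\alpha_!(W_1,\dots,W_n),W)=
\Map(\alpha_!\circ\textstyle\prod W_i,\alpha^*W).
$$
The Yoneda embedding is given a lax $\cO$-monoidal structure. For
$x=(x_i)$ its structure arrow
\begin{equation}
\label{eq:day}
\alpha_!(Y(x_1),\dots,Y(x_n))\to Y(\alpha_!x)
\end{equation}
corresponds to the structure maps
$\alpha_!\cA_\alpha(y,x)\to\cA_o(\alpha_!y,\alpha_!x)$ of $\cA$.

By Lemma~\ref{lem:free}, the presheaf $\alpha_!\circ\prod Y(x_i)$ on
$\alpha_!\cA_\alpha$ is freely generated by the unit at $x$. So the source
of (\ref{eq:day}) corepresents $W\mapsto\Map(\one,W(\alpha_!x))$. By
\ref{crl:yoneda}, so does the target. The arrow (\ref{eq:day}) respects
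these identifications, because $\alpha_!\cA_\alpha\to\cA_o$ preserves
units. It is therefore an equivalence. Thus $Y$ is $\cO$-monoidal for the
Day convolution, and Theorem~\ref{thm:monoidal}(2) gives \cite{H.C},
Theorem 8.5.3.

\begin{thebibliography}{H.EY}

\bibitem[BM]{BM} S.~Ben-Moshe, Naturality of the $\infty$-categorical
enriched Yoneda embedding, J. Pure Appl. Algebra 228 (2024),
arXiv:2301.00601.

\bibitem[Be]{Be} J.~D.~Berman, Enriched $\infty$-categories I: enriched
presheaves, arXiv:2008.11323.

\bibitem[GHN]{GHN} D.~Gepner, R.~Haugseng, T.~Nikolaus, Lax colimits and
free fibrations in $\infty$-categories, Doc. Math. 22 (2017), 1225--1266.

\bibitem[He1]{He1} H.~Heine, An equivalence between enriched
$\infty$-categories and $\infty$-categories with weak action, Adv. Math.
417 (2023), arXiv:2009.02428.

\bibitem[He2]{He2} H.~Heine, The higher algebra of weighted colimits,
arXiv:2406.08925.

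\bibitem[H.Y]{H.Y} V.~Hinich, Enriched Yoneda lemma, Theory Appl. Categ.
31 (2016), 833--838.

\bibitem[H.EY]{H.EY} V.~Hinich, Yoneda lemma for enriched
$\infty$-categories, Adv. Math. 367 (2020), arXiv:1805.07635.

\bibitem[H.C]{H.C} V.~Hinich, Colimits in enriched $\infty$-categories and
Day convolution, Theory Appl. Categ. 39 (2023), arXiv:2101.09538.

\bibitem[IK]{IK} G.~B.~Im, G.~M.~Kelly, A universal property of the
convolution monoidal structure, J. Pure Appl. Algebra 43 (1986), 75--88.

\bibitem[K]{K} G.~M.~Kelly, Basic concepts of enriched category theory,
London Math. Soc. Lecture Note Ser. 64, Cambridge University Press, 1982.

\bibitem[L.HA]{L.HA} J.~Lurie, Higher algebra, version of September 2017.

\bibitem[RZ]{RZ} D.~Reutter, M.~Zetto, Enriched $\infty$-categories as
marked module categories, arXiv:2501.07697.

\bibitem[Z]{Z} M.~Zetto, Enriched $\infty$-operads as marked algebras,
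arXiv:2607.06676.

\end{thebibliography}

\end{document}
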